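# Annotation–space tradeoffs that are optimal in the stream length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cormode, Mitzenmacher and Thaler showed that shortest paths, flows, matchings and totally unimodular programs on an $m$-edge graph stream can be verified in logarithmic space with about $m$ words of annotation. They asked whether space can be traded for annotation. We show that annotation $\tilde O(h)$ and space $\tilde O(m/h)$ suffice for every $n\le h\le m$, where $n$ is the number of vertices. This holds with weights and costs, and the product is optimal at every edge density. Earlier tradeoffs had product $n^2$ and did not cover general shortest paths, minimum-cost flow or weighted matching. The same method determines the whole tradeoff for sparse matrix–vector multiplication. It also lowers the cost of counting distinct elements exactly in a stream of length $N$ from $\tilde O(N^{2/3})$ to the optimal $\tilde O(\sqrt N)$.

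## 1. Introduction

### Model

We use the model of [CMT]. A verifier with private coins makes one pass over a stream of at most $N$ tokens, where $N$ is known. It then makes one pass over a single message, the *annotation*, from a deterministic helper who saw the stream. There are no public coins and no other messages.

The honest annotation must always produce the correct answer. Any annotation may produce a wrong answer, as opposed to rejection, with probability at most $1/3$. Running time is unrestricted.

Call a quantity **small** if it is bounded by a fixed polynomial in $\log(N+n)$. The notations $\tilde O$ and $\tilde\Omega$ hide small factors. All tokens, including their integer weights, costs and capacities, have small bit length. For $h,v\ge1$, an **$[h,v]$-scheme** uses $\tilde O(h)$ bits of annotation and $\tilde O(v)$ bits of space.

### Previous results

The main result of [CMT] (Theorem 3.4, Corollaries 3.5 and 3.6) gives $[m,1]$-schemes for graph problems with totally unimodular (TU) formulations. The table lists the best bounds I know. Here $L$ is the largest distance from the source and $W$ is the largest weight.

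| Problem | Previous schemes |
|---|---|
| Sparse TU programs, minimum-cost flow, weighted bipartite matching | $[m,1]$ [CMT] |
| Maximum flow | $[m,1]$ [CMT]; $hv=n^2$, $h\ge n$ (Trabelsi [Tr]) |
| Maximum-cardinality matching | $[m,1]$ [CMT]; $hv=n^2$, $h\ge n$ [Th, CGT] |
| Unweighted single-source distances | $[m,1]$ [CMT]; $hv=Ln^2$, $h\ge Ln$ [CGT] |
| Weighted single-source distances | $[m,1]$ [CMT]; $[LWn,n]$ and $[Ln,Wn]$ [CGT] |
| $n\times n$ matrix with $m$ nonzeros times a vector | $[m+n,1]$; $hv=n^2$, $h\ge n$ [CMT] |
| Frequency moments and disjointness, $m$ items from a large universe | $h\sqrt v=m$, with an extra random message before the stream [CCGT] |
| Exact distinct elements, universe size $\Theta(N)$ | $[N^{2/3},N^{2/3}]$ [CCMT, Gh] |

Gur and Raz [GR] reach square-root cost for distinct elements in a stronger model with public coins.

### New results

**Theorem 1.** Let $h\ge n$ and $hv\ge N$. Each of the following has an $[h,v]$-scheme.

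**(a)** The exact value, or the infeasibility, of
$$\min\{c^Tx: Ax=b,\ 0\le x\le u\},$$
where $b,c,u$ are integral, $u\ge0$, and $A$ is TU with $n$ rows and a small number of nonzeros per column. Each column arrives as one token with its cost and capacity. The vector $b$ arrives by additive updates.

**(b)** On an $n$-vertex graph:
- the values of minimum-cost flow, maximum flow, minimum $s$–$t$ cut and minimum-weight bipartite perfect matching;
- all single-source distances in a digraph with nonnegative weights;
- a maximum-weight matching in a general graph;
- a minimum spanning forest.

**(c)** The product $Ax$, where $A\in\mathbb Z^{n\times n}$ and $x\in\mathbb Z^n$ arrive by additive updates in any order. Likewise, the value of any linear program given in this way with at most $n$ variables and constraints, provided it has optimal primal and dual solutions whose numerators and common denominator have small bit length.

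In (a) and (b), columns and edges may be inserted and later deleted. In (b), if the final graph has no parallel edges, the condition $hv\ge N$ can be weakened to $hv\ge\min(N,n^2)$.

For example, with $n^{3/2}$ edges and annotation $\tilde O(n)$, the space for maximum flow or matching drops from $\tilde O(n)$ to $\tilde O(\sqrt n)$. For shortest paths, minimum-cost flow and weighted matching, the result is new even for dense graphs. In particular, it answers Thaler's question [Th] whether shortest paths in general graphs can be verified at total cost $o(n^2)$.

**Theorem 2.** Let $n\le N\le n^2$. Every problem in Theorem 1, except possibly minimum spanning forest, requires $hv=\tilde\Omega(N)$. For single-source distances and for $Ax$, an $[h,v]$-scheme exists if and only if
$$v=\tilde\Omega(N)\qquad\text{or}\qquad \bigl(h=\tilde\Omega(n)\text{ and }hv=\tilde\Omega(N)\bigr).$$

**Theorem 3.** Let items be strings of length $\operatorname{polylog}N$. Whenever $hv\ge N$, there are $[h,v]$-schemes for the frequency moment $F_k$ (fixed integer $k\ge1$, signed updates), for set disjointness, and for the exact number of distinct items in an insertion-only stream.

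Theorem 3 matches the known $\Omega(N)$ lower bounds on the product for $k\ge2$, disjointness and distinct items [CCMT].

Chakrabarti, Cormode, Goyal and Thaler [CCGT] asked for better sparse matrix–vector schemes, and left a gap between $m^{2/3}$ and $m^{1/2}$ for sparse streams. Their parameter $m$ is the final support size, while ours is the stream length. Theorems 1(c) and 3 settle both questions when $N=\tilde O(m)$.

These results concern annotation and space only. The logarithmic factors are large. The verifier finds some input-independent tables by exhaustive search, and afterwards runs in quasipolynomial time.

### Method

The standard protocol [AW, CCMT] arranges the input in $h$ rows of length $v$ and verifies a low-degree polynomial of each row. For graphs it reserves a position for every potential edge, which forces $hv\ge n^2$. Hashing the edges into fewer positions creates collisions, and with a deterministic helper the input can be chosen to defeat the hash function.

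We instead let each row be a fixed linear sketch of about $v$ tokens. After the stream, a few bits of advice select a *low-degree decoder* for that sketch, and the verifier checks that decoding succeeded (Section 4). A disperser distributes the tokens among the rows, whatever the vertex degrees are (Section 5). The applications then need only one short label per vertex (Section 6).

## 2. Tools

We say the helper can *prove* a value if the true value is always accepted and a false one is rejected except with probability $(N+n)^{-C}$, for a constant $C$ of our choice. The annotation does not depend on the verifier's coins. Hence a small number of proofs can be combined by a union bound.

We use three known results.

**Memory checking** ([BEGKN], as used in [CMT, Theorem 4.1]). A deterministic $t$-step RAM computation on words of small length, run on data from the annotation, can be checked with $\tilde O(t)$ annotation and small space.

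Thus our verifier may do $\tilde O(h)$ steps of bookkeeping in an outsourced memory. A vector in $\mathbb Z^n$ defined by stream updates can be loaded into this memory: the helper repeats it and the verifier compares linear fingerprints.

**Dispersers** [TUZ]. For every $\ell$ and every power of two $K\le2^\ell$, there is a map $\Gamma:\{0,1\}^\ell\times[D]\to[R]$, computable in time $\operatorname{poly}(\ell)$, with $D=\operatorname{poly}(\ell)$ and $R\ge K/\operatorname{poly}(\ell)$, such that any $K$ strings together have at least $R/2$ neighbours.

Replacing each element of $[R]$ by $\operatorname{poly}(\ell)$ copies, we may assume $16K\le R\le2KD$.

**Restricted isometries** [RV, HR]. For every $k\le2^\ell$ and fixed $\delta>0$, there is a matrix $H$ consisting of $M=k\operatorname{poly}(\ell)$ rows of the $2^\ell\times2^\ell$ Walsh–Hadamard matrix such that every $k$-sparse real vector $f$ satisfies
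$$(1-\delta)\|f\|_2^2\le\|Hf\|_2^2/M\le(1+\delta)\|f\|_2^2.\tag{1}$$

We use $\delta=1/2$. Such an $H$ can be found in space $k\operatorname{poly}(\ell)$ as follows. Enumerate the lists of rows. For each set $X$ of $k$ columns, test whether
$$\operatorname{tr}\bigl((H_X^TH_X/M-I)^{2t}\bigr)\le4^{-t},\qquad t=\lceil\log_2 2k\rceil.$$
A matrix with $\delta=1/4$ passes every test, and any matrix that passes them all satisfies (1) with $\delta=1/2$.

We also need selectors in the sense of [DGV], with short descriptions. For a power of two $T$, a **$T$-test** is a subset of $\mathbb F_2^\omega$ defined by $\log_2(4T)$ affine equations. A uniformly random $T$-test contains each point with probability $1/(4T)$, pairwise independently. So if $Y\subseteq X$, $|Y|\ge T$ and $|X|\le2T$, then, as in [VV],
$$\Pr[\text{the test meets $X$ in exactly one point, which lies in $Y$}]\ge\frac{|Y|}{4T}\Bigl(1-\frac{2T}{4T}\Bigr)\ge\frac18.\tag{2}$$

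**Lemma 4.** There is a power of two $\gamma=O(\omega)$ such that, for every power of two $T$, some list of $\gamma T$ $T$-tests has the following properties.

1. Every point lies in at most $\gamma$ of the tests.
2. For all $X,Y$ as above, the event in (2) holds for at least a $1/16$ fraction of the tests.

The list can be found in space $T\operatorname{poly}(\omega,\log 2T)$.

*Proof.* Choose the tests independently. By Chernoff bounds, a given point violates property 1 with probability at most $e^{-\gamma/12}$, and a given pair violates property 2 with probability at most $e^{-\gamma T/64}$. There are $2^\omega$ points and at most $2^{2T(\omega+2)}$ pairs, so $\gamma=O(\omega)$ suffices. Lists and pairs can be enumerated in the stated space. ∎

## 3. Verifying functions of rows

Fix a space parameter $s$. An integer polynomial in at most $2^{\text{small}}$ variables is **tame** if it has small degree and its coefficients have small bit length and are computable in space $\tilde O(s)$. All families of polynomials below are computable uniformly in their indices.

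A tame polynomial can be evaluated in space $\tilde O(s)$ by enumerating its monomials. Tameness is preserved by sums of $2^{\text{small}}$ terms, by products of a small number of terms, and by substitution. Indeed, each term of the resulting expansion has a small description, so its coefficients can be computed by enumeration. We nest these operations only to constant depth.

Consider a function of a small number of bits whose values are integers of small bit length, computable in space $\tilde O(s)$. Its multilinear polynomial is tame. In particular, a tame polynomial $P_a$ may depend on a small *advice string* $a$: we treat the bits of $a$ as variables and use $\sum_{a'}[a=a']P_{a'}$.

A **tame bit** is a function $z\mapsto P(z)\bmod2\in\{0,1\}$ with $P$ tame. By the above, parities of tame bits are tame bits, and so are Boolean functions of a small number of them.

The next lemma extends the protocol of [AW, CCMT]. It mixes arithmetic modulo 2 with integer arithmetic, and it allows lookups in a table chosen after the stream.

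**Lemma 5.** Let $Z$ be an integer matrix with $R$ rows $Z_i$, with $\tilde O(s)$ columns, and with entries of small bit length. Suppose $Z$ is built by additive updates from the stream or the annotation. Afterwards the helper supplies a table $\lambda$ of $n$ small strings.

Let $x(z)$ be a string of $\tilde O(s)$ tame bits. Read $\tilde O(s)$ prescribed substrings of $x(z)$ as addresses, and let $y(z)$ list the entries of $\lambda$ at those addresses, using zero for invalid addresses. For any tame $Q$, the helper can prove all $R$ integers
$$Q(Z_i,x(Z_i),y(Z_i))$$
at cost $[R+n,s]$.

*Proof.* Fix a small $k$ such that these integers always have absolute value below $2^{k-1}$.

*One polynomial modulo $2^k$.* We use modulus amplification [To, BT]. Let $\mu_1(X)=3X^2-2X^3$, so that $1-\mu_1(X)=(1-X)^2(1+2X)$. If $X\equiv\epsilon\pmod{2^j}$ with $\epsilon\in\{0,1\}$, then $\mu_1(X)\equiv\epsilon\pmod{2^{2j}}$. Iterating $\lceil\log_2k\rceil$ times gives a polynomial $\mu$ of small degree with
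$$\mu(X)\equiv(X\bmod2)\pmod{2^k}\qquad\text{for all }X\in\mathbb Z.$$

Write $x(z)=P(z)\bmod2$ coordinatewise, and put $\tilde x(z)=\mu(P(z))$. Obtain $\tilde y(z)$ by applying the multilinear extension of each bit of $\lambda$ to the address substrings of $\tilde x(z)$. Then
$$F(z)=Q(z,\tilde x(z),\tilde y(z))$$
has small degree, and $F(Z_i)$ is the required integer modulo $2^k$.

*The ring.* Work in the Galois ring $\mathcal R=(\mathbb Z/2^k)[\xi]/(p(\xi))$, where $p$ is monic of small degree $d$ and irreducible modulo 2. (See [CCKP] for sum-check over such rings.) Let $E\subset\mathcal R$ consist of the $2^d$ elements with coefficients in $\{0,1\}$.

Differences of distinct elements of $E$ are nonzero modulo 2, and hence are units. So Lagrange interpolation works on $E$. By factoring out roots, a nonzero polynomial of degree at most $\Delta$ has at most $\Delta$ roots in $E$.

*The protocol.* Enumerate $E$ as $\alpha_1,\alpha_2,\dots$. Let $Z(X)$ be the vector of polynomials of degree below $R$ with $Z(\alpha_i)=Z_i$. Before the stream, the verifier picks a uniform $r\in E$. It maintains $Z(r)$ by linearity.

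After the last update it computes $\tilde x(Z(r))$. In one pass over $\lambda$ it then evaluates the multilinear extension of $\lambda$ at all $\tilde O(s)$ required points, with one accumulator for each value. Thus it obtains $F(Z(r))$ in space $\tilde O(s)$.

The polynomial $F(Z(X))$ has degree at most a known $\Delta$ with $R\le\Delta=\tilde O(R)$. The helper sends its values at $\alpha_1,\dots,\alpha_{\Delta+1}$. The verifier evaluates their interpolant at $r$ as they arrive, and compares the result with $F(Z(r))$.

A false list passes with probability at most $\Delta/2^d$, which is low enough for a suitable small $d$. The first $R$ values of the true list determine the required integers. ∎

## 4. Low-degree decoding of sparse sets

Let $U=\{0,1\}^\ell$ with $\ell$ small, and let $s$ be a power of two. By padding strings, we assume that $|U|$ exceeds the sparsity parameters used below.

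We first recover a short list containing an unknown set $S\subseteq U$. A **slot** is a string of $\ell+1$ bits that encodes either an element of $U$ or "empty".

**Lemma 6.** There is an integer linear map $\sigma$ on $\mathbb Z^U$ with $\tilde O(s)$ outputs, computable in space $\tilde O(s)$, and there are $J=O(s\log 2s)$ slots, with the following properties.

- Each bit of each slot is a tame bit of $\sigma(\mathbf1_S)$ and a small advice string.
- For every $S$ with $|S|\le s$, some advice makes the nonempty slots pairwise distinct and makes them include every element of $S$.

*Proof.* We would like to use group testing, but a parity cannot tell whether a crowded test is nonempty. We therefore detect crowded *groups* of tests, and declare every test in such a group positive.

*The sketch.* Apply Lemma 4 to $U$ with $T=s$, obtaining tests $C_1,\dots,C_B$ with $B=\gamma s$. Put
$$I=\{(e,i):e\in S\cap C_i\}.$$
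By property 1, $|I|\le B$.

Build a complete binary tree with leaves $1,\dots,B$. For a node $\nu$, let $I_\nu$ be the set of pairs in $I$ whose second coordinate is a leaf under $\nu$. Call leaf $i$ *occupied* if $I_i\ne\emptyset$.

Let $t=\lceil16\ln(4B)\rceil$, and let $\theta$ be the least power of two that is at least $64t\log_2B$. The **probes** are the following pairs $(\nu,T)$:

- $(\nu,\theta2^j)$, for each node $\nu$ of height $j\ge0$;
- $(\nu,T)$, for each leaf $\nu$ and each power of two $T<\theta$.

For each $T$ that occurs, Lemma 4 on the universe $U\times[B]$ gives a list $\mathcal F_T$ of $\gamma'T$ tests, with $\gamma'$ small. The sketch $\sigma$ records $|I_\nu\cap F|$ for every probe $(\nu,T)$ and every $F\in\mathcal F_T$. These counts are linear in $\mathbf1_S$. There are $O(\gamma'\theta B\log B)=\tilde O(s)$ of them.

*Every occupied leaf has a probe $(\nu,T)$, at itself or at an ancestor, with $T\le|I_\nu|\le2T$.* If the leaf holds fewer than $\theta$ pairs, a probe of the second kind works. Otherwise, take the highest node $\nu$ on its path to the root that satisfies $|I_\nu|\ge\theta2^j$, where $j$ is the height of $\nu$. This node is not the root, because $|I|\le B<\theta B$. Its parent holds fewer than $\theta2^{j+1}$ pairs, so $\nu$ does too.

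*Marking leaves.* The advice names $t$ members of each list $\mathcal F_T$. A probe $(\nu,T)$ *fires* if $|I_\nu\cap F|$ is odd for some named $F\in\mathcal F_T$. A leaf is *marked* if a probe at it or at an ancestor fires.

Suppose the named members are chosen independently and uniformly. By property 2 with $X=Y=I_\nu$, a given occupied leaf is unmarked with probability at most $(15/16)^t\le1/(4B)$.

A probe at an unoccupied leaf never fires. By property 1, the probe at a node $\nu$ of height $j\ge1$ fires with probability at most $t|I_\nu|/(\theta2^j)$, and it marks $2^j$ leaves. So the expected number of marked unoccupied leaves is at most
$$\sum_{j=1}^{\log_2B}\ \sum_{\nu\text{ of height }j}\frac{t|I_\nu|}{\theta}\le\frac{tB\log_2B}{\theta}\le\frac B{64}.$$

By Markov's inequality and a union bound, some advice marks every occupied leaf and fewer than $B/16$ unoccupied leaves. Fix such advice.

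*Candidates.* Call $e\in U$ a *candidate* if every leaf $i$ with $e\in C_i$ is marked. Its indicator $c_e$ depends on the parities of only a small number of sketch coordinates, so it is a tame bit. Every element of $S$ is a candidate.

Suppose $Y$ were a set of $s$ candidates outside $S$. Property 2 for $X=S\cup Y$ gives $B/16$ tests $C_i$ that meet $Y$ and miss $S$. Their leaves are marked and unoccupied, a contradiction. Hence there are fewer than $2s$ candidates.

*Slots.* Identify $U$ with $\mathbb F_{2^\ell}$ and put $q=\log_2(4s)+1$. The advice also names a function $\eta:U\to[4s]$ from a $q$-wise independent family, which takes $q\ell$ bits. For random $\eta$, some bucket receives $q$ or more candidates with probability at most $4s\,(2s)^q(4s)^{-q}=1/2$. Choose $\eta$ so that no bucket does.

For each bucket $\beta$, consider the power sums
$$\sum_{e:\eta(e)=\beta}c_e\,e^j\in\mathbb F_{2^\ell},\qquad 0\le j<2q,$$
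where $0^0=1$. Their bits are parities of the $c_e$, so they are tame bits. By the Vandermonde determinant, distinct sets of size below $q$ have distinct sequences of power sums.

Give each bucket $q$ slots. They list in order the set of size below $q$ with these power sums, padded with empty slots. If there is no such set, they are all empty. Each slot bit is a function of $2q\ell$ tame bits, so it is tame. For the chosen advice, the slots list each candidate exactly once. ∎

We next solve for the coefficients of the listed elements by Richardson iteration, as in compressed sensing [NT]. The iteration is linear, so its degree grows only additively with the number of steps. A residual test makes it sound for arbitrary advice.

Call a function $\psi(e,a)$ **local** if it is an integer of small bit length, computable in small space from $e$, a small parameter $a$, and a small number of entries of the table $\lambda$. The addresses of those entries must be computable in small space from $e$ alone.

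**Lemma 7.** Suppose sets $S_1,\dots,S_R\subseteq U$ are built during the stream, with no element inserted twice into the same set. Afterwards the helper supplies a table $\lambda$ of $n$ small strings and small parameters $a_1,\dots,a_R$. At cost $[R+n,s]$ it can prove, for all $i$ with $|S_i|\le s$,

1. the value $\sum_{e\in S_i}\psi(e,a_i)$, for a local $\psi$;
2. the value $\Pi_{a_i}(\mathbf1_{S_i})$, for a family $\Pi_a$ of tame polynomials in variables $(f_e)_{e\in U}$.

*Proof.* Take $H$ satisfying (1) with $k=J+s$ and $\delta=1/2$. For $f=\mathbf1_{S_i}$, let the row $Z_i$ consist of $|S_i|$, $\sigma(f)$, $Hf$, the advice of Lemma 6, and $a_i$. The first three parts are built during the stream. The last two are bit strings written by the helper afterwards. By Lemma 5 the helper proves each $|S_i|$, so consider a row with $|S_i|\le s$.

Let $x_1,\dots,x_J$ be its slots. Let $V$ be the $M\times J$ matrix whose $j$th column is column $x_j$ of $H$, or zero if slot $j$ is empty. For a small $\tau$ chosen below, put
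$$G=\frac{V^TV}M,\qquad g=\sum_{t=0}^{\tau-1}(I-G)^t\,\frac{V^T(Hf)}M,\qquad\hat f=\sum_{j\text{ nonempty}}g_j\mathbf1_{\{x_j\}}.$$

Each entry of $V$ is a function of one slot. So each entry of $M^\tau g$ is a tame polynomial in $Z_i$ and the slot bits. After clearing denominators, Lemma 5 lets the verifier check that
$$\|Hf-Vg\|_2^2\le2Ms\,4^{-\tau}.\tag{3}$$

*Good advice satisfies (3).* With good advice, $Hf=Vg^*$ for a $0/1$ vector $g^*$ with at most $s$ ones, supported on the nonempty slots. The sum defining $g$ telescopes to $g=g^*-(I-G)^\tau g^*$.

The matrix $I-G$ preserves the subspace of vectors supported on nonempty slots. By (1), it has norm at most $1/2$ there. So $\|g-g^*\|_2\le2^{-\tau}\sqrt s$, and (1) gives (3).

*For any advice, (3) forces $\hat f$ to be close to $f$.* The vector $f-\hat f$ is $(J+s)$-sparse, and $H(f-\hat f)=Hf-Vg$. So (1) and (3) give
$$\|f-\hat f\|_2\le2\sqrt s\,2^{-\tau}.$$

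Both requested values are polynomials in $f$ of small degree, with absolute coefficient sum at most $2^{\text{small}}$. They are therefore $2^{\text{small}}$-Lipschitz on $[-2,2]^U$, with a bound that does not depend on $\tau$. Choose a small $\tau$ for which replacing $f$ by $\hat f$ changes them by less than $1/2$.

Their values at $\hat f$ are
$$\sum_{j\text{ nonempty}}g_j\,\psi(x_j,a_i)\qquad\text{and}\qquad\Pi_{a_i}(\hat f),\quad\text{where }\hat f_e=\sum_jg_j[x_j=e].$$
The first needs $\tilde O(s)$ table entries, whose addresses are tame bits. After multiplication by a power of $M$, both are tame polynomials in $Z_i$, the slot bits and those entries. The helper proves them by Lemma 5, and the verifier rounds to the nearest integer. ∎

## 5. Grouping a stream by key

Suppose each token has a *key*. The verifier turns the token arriving at time $t$ into the record
$$e=(\text{key},\,t,\,\text{token})\in U.$$
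Records are distinct. Call the pair (key, time) the *name* of the record, and let $p$ be its bit length.

Let $K$ be the power of two with $h\le K<2h$, and take the disperser $\Gamma$ of Section 2. Let $s\ge1$ be the least power of two that is at least $4ND/R$. Then $R=\tilde O(h)$, and $s=\tilde O(v)$ whenever $hv\ge N$.

For each *level* $j=0,\dots,p$, keep a separate family of $R$ sets as in Lemma 7. At level $j$, insert $e$ once into each set that is a $\Gamma$-neighbour of its length-$j$ prefix, padded with zeros. Call a set *light* if it has at most $s$ elements. Each level receives at most $ND$ insertions, so at most $R/4$ of its sets are not light.

**Lemma 8.** Let $\mathcal A$ be a collection of at most $2K$ strings of a common length $j_0\le p$. The names extending strings of $\mathcal A$ can be partitioned into:

- *pieces*, each consisting of all names with some prefix $\pi$, and each assigned its own light neighbour of $\pi$ at level $|\pi|$;
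- fewer than $K$ *leftover* names.

At cost $[h,v]$, the helper can present and prove such a partition, together with all records that bear leftover names.

*Proof.* Declare the strings of $\mathcal A$ active at level $j_0$. At a level with at most $2K$ active strings, take a maximal matching between active strings and their light neighbours. The matched strings become pieces.

Every neighbour of an unmatched string is either matched or not light. There are at most $2K+R/4<R/2$ such sets. By the disperser property, fewer than $K$ strings are unmatched.

The two one-bit extensions of each unmatched string become active at the next level, so again at most $2K$ strings are active. The strings unmatched at level $p$ are the leftovers. The verifier checks this process by memory checking, and checks lightness as in Lemma 7.

It remains to prove which records arrived at the fewer than $K$ times that occur in leftover names. Arrange the times in an $h\times v$ array. Let $z_t$ be the record at time $t$, encoded as a positive integer, or $0$ if there is none.

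For each requested time the helper writes a claim $z'_t$, and the verifier sets $\chi_t=1$. At all other times $\chi_t=0$. By Lemma 5, the helper proves that $\sum_t\chi_t(z_t-z'_t)^2=0$ in every row of the array. ∎

**Theorem 9 (grouped sums).** Let the keys lie in $[n]$, and let $h\ge n$ and $hv\ge N$. After the stream, the helper supplies a table $\lambda$ of $n$ small strings. For any local $\psi$, it can prove all $n$ sums
$$\sum_{e:\ \operatorname{key}(e)=i}\psi(e),\qquad i\in[n],$$
at cost $[h,v]$.

*Proof.* Apply Lemma 8 with $\mathcal A$ the set of all $n$ keys. The set assigned to a piece $\pi$ contains every record extending $\pi$. Apply Lemma 7(1) to it with parameter $\pi$ and the local function $\psi(e)\cdot[e\text{ extends }\pi]$. This proves the sum over each piece.

The leftover records are known. Their terms are proved by Lemma 5, with one record written in each row. The verifier then adds up the contributions of each key in outsourced memory. There are only $p+1$ levels, so the total cost is $[h,v]$. ∎

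We use three immediate variants.

**Several keys.** Replace an edge or column by one record for each endpoint or nonzero row. This gives sums over the edges at each vertex, and increases $N$ only by a small factor. A single dummy key gives sums over all edges.

**Deletions.** Multiply $\psi$ by $-1$ on deletion tokens. This gives sums over the final multiset of edges or columns.

**Long graph streams.** Suppose the final graph has no parallel edges, $h\ge n$ and $hv\ge n^2$. We may assume $v\le n$. Use one row for each vertex $i$ and each block of $v$ possible neighbours, giving $n\lceil n/v\rceil\le2h$ rows.

For each neighbour and direction, store the signed sum of the vectors $(1,\text{bits of the edge})$ over all updates. At the end of the stream this is either zero or the surviving edge, so it is already a slot. Lemma 5 then proves the sums at each vertex directly.

## 6. Proof of Theorem 1

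Every check below is either bookkeeping on $\tilde O(n)$ data or a grouped sum. So the variants above also give the two final assertions of the theorem.

### Matrix–vector products and general linear programs

Load $x$ into outsourced memory and take $\lambda(j)=x_j$. Give an update that adds $\delta$ to $A_{ij}$ the key $i$ and the value $\psi=\delta\lambda(j)$. The grouped sums are the entries of $Ax$.

For a linear program, the helper supplies optimal primal and dual solutions $x$ and $y$ and proves $Ax$ and $A^Ty$. Feasibility and equality of the two objective values are then checked by bookkeeping. This proves (c).

### Totally unimodular programs

An optimal solution may have far more than $h$ nonzero entries, so the helper cannot list it. Trabelsi [Tr] certifies maximum flows by clipped differences of rounded vertex potentials. We extend that certificate to costs and TU matrices.

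Let $W\ge1$ bound all $|c_e|$ and $u_e$. Put $C=NW^2$ and $\Lambda=2C+1$, and define
$$\Phi=\min_{0\le x\le u}\ c^Tx+\Lambda\|b-Ax\|_1.$$

This is a linear program with the TU matrix $[A\ \ I\ \ {-I}]$, so it has an integral minimizer and $\Phi$ is an integer. On the box we have $|c^Tx|\le C$. An integral $x$ with $Ax\ne b$ therefore has objective at least $C+1$. It follows that $\Phi$ is the required optimum if $\Phi\le C$, and that the program is infeasible otherwise.

Let $\varepsilon$ be the largest power of two that is at most $1/(4NW)$, and write $\operatorname{clip}(z)=\min(1,\max(0,z))$. For $y\in[-\Lambda,\Lambda]^n$, define
$$t_e=A_e^Ty-c_e,\qquad x_e(y)=u_e\operatorname{clip}(t_e/\varepsilon),$$
$$\operatorname{Lo}(y)=b^Ty-\sum_eu_e\max(t_e,0),\qquad\operatorname{Up}(y)=c^Tx(y)+\Lambda\|b-Ax(y)\|_1.$$

Every $x$ in the box satisfies
$$c^Tx+\Lambda\|b-Ax\|_1\ \ge\ c^Tx+y^T(b-Ax)\ =\ b^Ty-\sum_et_ex_e\ \ge\ \operatorname{Lo}(y).$$
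Also $x(y)$ lies in the box. Hence, for every such $y$,
$$\operatorname{Lo}(y)\le\Phi\le\operatorname{Up}(y).\tag{4}$$

*Some short $y$ makes the gap less than 1.* Let $\rho(t)=\int_0^t\operatorname{clip}(z/\varepsilon)\,dz$. Let $y$ maximize the continuously differentiable function
$$b^Ty-\sum_eu_e\rho(t_e)$$
over $[-\Lambda,\Lambda]^n$. Its gradient is $b-Ax(y)$. Wherever a coordinate of the gradient is nonzero, the corresponding coordinate of $y$ equals $\Lambda$ times its sign. Thus $y^T(b-Ax(y))=\Lambda\|b-Ax(y)\|_1$, and so
$$\operatorname{Up}(y)-\operatorname{Lo}(y)=\sum_e\bigl(u_e\max(t_e,0)-t_ex_e(y)\bigr).$$

A summand vanishes unless $0<t_e<\varepsilon$, and then it is at most $u_e\varepsilon$. So the gap is at most $1/4$.

Both $\operatorname{Lo}$ and $\operatorname{Up}$ are Lipschitz with constant $\operatorname{poly}(N,n,W,\|b\|_\infty)$. Rounding $y$ toward zero to a small number of binary places therefore leaves a gap of at most $1/2$.

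*The scheme.* The helper supplies the rounded $y$ as the table. After scaling by a power of two, the quantities $A_{ie}x_e(y)$, $c_ex_e(y)$ and $u_e\max(t_e,0)$ are local functions of a column. So Theorem 9 yields $Ax(y)$, $\operatorname{Up}(y)$ and $\operatorname{Lo}(y)$ exactly.

The verifier checks that $\|y\|_\infty\le\Lambda$ and that the gap is below 1. By (4), $\Phi=\lceil\operatorname{Lo}(y)\rceil$. This proves (a).

Incidence matrices of digraphs and of bipartite graphs are TU. This gives minimum-cost flow and minimum-weight bipartite perfect matching. For maximum flow, use zero costs and add a return arc of cost $-1$ and sufficiently large capacity. The verifier adds the terms of this arc itself. The minimum cut has the same value.

### Single-source distances

The helper supplies a shortest-path tree of the reachable vertices, with its edge weights. By bookkeeping, the verifier checks that it is a tree directed away from the source and computes the tree distances $d_i$. It sets $d_i=\infty$ outside the tree.

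Let $\lambda(i)$ contain $d_i$ and the weighted parent edge of $i$. Grouped sums prove two facts:

- each parent edge has positive multiplicity in the final graph;
- the number of edges $(i,j,w)$ with $d_i<\infty$ and $d_j>d_i+w$ is zero.

The first shows that each finite $d_i$ is the length of a path. The second shows, by induction along any path from the source, that its endpoint $i$ has $d_i$ at most the length of that path.

### Minimum spanning forest

We use standard tree labels (see [Pe]). Take a centroid decomposition of a weighted forest on $O(n)$ nodes. For each of its $O(\log n)$ centroid ancestors, a node records that centroid, the distance to it, and the largest weight on the path to it.

The last common centroid of two nodes lies on the path between them. So two labels determine whether the nodes are connected, their distance, and the largest weight on their path. The labels are computable in $\tilde O(n)$ steps.

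The helper supplies a forest and proves that its edges are present, as for distances. A grouped sum then shows that every graph edge joins two vertices of the same tree and weighs at least as much as every edge on their tree path. This is the cycle criterion for a minimum spanning forest.

### Maximum-weight matching

We use the Cunningham–Marsh theorem ([CM]; see [Sc, Chapter 25]). For integer weights, the maximum weight of a matching equals the minimum of
$$\sum_iy_i+\sum_Bz_B\lfloor|B|/2\rfloor$$
over nonnegative integers $y_i$ and $z_B$, where $B$ ranges over odd vertex sets of size at least 3, subject to
$$y_i+y_j+\sum_{B\ni i,j}z_B\ge w\qquad\text{for every edge }(i,j,w).\tag{5}$$
Moreover, the support of $z$ can be taken to be laminar.

The helper supplies an optimal matching and such a dual solution. It represents the laminar family as a rooted tree on $O(n)$ nodes, with an extra root and with the graph vertices as leaves. The edge above a set $B$ has length $z_B$, and the edge above a leaf has length 0. Then
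$$\sum_{B\ni i,j}z_B=\tfrac12\bigl(\operatorname{depth}(i)+\operatorname{depth}(j)-\operatorname{dist}(i,j)\bigr).$$

So (5) is a local condition once $\lambda(i)$ contains $y_i$, the depth of $i$, and its tree label. Grouped sums prove that no edge violates (5) and that the matching edges are present.

Bookkeeping checks that the matching edges are disjoint, that the dual is nonnegative, and that the two objective values agree. Weak duality gives soundness. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

By [CMT, Theorems 3.2 and 3.7, Corollary 3.6], the product of annotation and space is $\Omega(q^2)$ on instances with $q$ vertices or rows. This holds for maximum matching, shortest $s$–$t$ path, maximum flow, minimum cut, minimum-weight bipartite perfect matching and matrix–vector multiplication.

Take $q=\Theta(\sqrt N)$ and pad to size $n$ with isolated vertices, with zeros, or, for perfect matching, with disjoint edges. This gives $hv=\tilde\Omega(N)$. The other problems in the claim contain one of these.

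Now consider single-source distances and $Ax$. Put
$$n'=\lfloor(n-1)/2\rfloor,\qquad k=\min\bigl(n',\lfloor(N-1)/n'\rfloor\bigr),$$
so that $kn'=\Omega(N)$. Stream an arbitrary $k\times n'$ Boolean matrix, either as the arcs of a bipartite digraph or, transposed, as $A$.

One further token selects any row $j$: an arc from the source to left vertex $j$, or the update $x_j=1$. The answer then reveals that row.

Suppose a scheme uses $h'$ bits of annotation and $v'$ bits of space. By perfect completeness, the matrix is determined by one state that the verifier can reach before the last token, together with the $k$ honest annotations. Counting gives
$$v'+k(h'+1)\ge kn'.$$
Hence $v'=\Omega(N)$ or $h'=\Omega(n)$. With the product bound, this proves necessity.

For sufficiency, either store the whole stream or apply Theorem 1. ∎

## 8. Proof of Theorem 3

Use the item as the key. No table is needed. Run the construction of Lemma 8 from the empty prefix.

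Fewer than $K$ keys remain unmatched at the level equal to the key length. Their frequencies are proved from the longer pieces and the leftovers, exactly as in Theorem 9.

Every other key lies wholly within one piece $\pi$. It remains to prove the total contribution of the keys $\kappa$ extending such a $\pi$. Let $f$ be the indicator vector of the set assigned to $\pi$.

**Moments.** Write $\delta(e)$ for the increment in record $e$. The contribution to $F_k$ is
$$\sum_{\kappa\text{ extends }\pi}\Bigl(\sum_{e:\ \operatorname{key}(e)=\kappa}\delta(e)f_e\Bigr)^k.$$
This polynomial is tame, so Lemma 7(2) applies. Three values of $F_2$ give the inner product of two frequency vectors, which decides disjointness.

**Distinct items.** Like [GR], we use a probabilistic polynomial for OR. Here the helper chooses its randomness after the stream and proves that it makes no error.

The parameter of the piece includes a small list $\mathcal T$ of tests on $U$. Define
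$$n_\kappa=\sum_{e:\ \operatorname{key}(e)=\kappa}f_e,\qquad p_\kappa=\prod_{F\in\mathcal T}\Bigl(1-\sum_{e\in F:\ \operatorname{key}(e)=\kappa}f_e\Bigr).$$
If $\kappa$ is absent from the stream, then $p_\kappa=1$.

Take $O(\log N)$ random $T$-tests for each power of two $T\le N$. By (2) and a union bound over at most $N$ keys, with positive probability every present key has a test containing exactly one of its records. For such a list, $p_\kappa=0$ for every present key extending $\pi$.

By Lemma 7(2), the helper proves that
$$\sum_{\kappa\text{ extends }\pi}n_\kappa p_\kappa^2=0.$$
All terms are nonnegative. So, whatever list was supplied, this forces $p_\kappa=0$ for every present key extending $\pi$. The number of distinct keys in the piece is then $\sum_{\kappa\text{ extends }\pi}(1-p_\kappa)$, which the helper also proves by Lemma 7(2). ∎
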